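\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PU}{\ensuremath{P\mid r_j,p_j=p\mid\sum U_j}}
\newcommand{\PW}{\ensuremath{P\mid r_j,p_j=p\mid\sum w_jU_j}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\problem}[4]{\begin{quote}\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{#3:} #4\end{quote}}

\title{Minimizing the Number of Tardy Jobs with Uniform Processing Times is XALP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \PU, jobs with release dates, due dates, and a common processing time $p$ are to be scheduled on $m$ identical machines so that few jobs are tardy. Heeger and Molter [STACS 2025] proved that this problem is NP-hard and W[2]-hard when parameterized by $m$. They left open its complexity for the parameter $p$ and for the number $u$ of tardy jobs.

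We show that the problem is XALP-complete when parameterized by $m$, and also when parameterized by $p$. In particular, it is W[$t$]-hard for every $t$ in both cases. We further show that minimizing the number of tardy jobs is equivalent to directed \textsc{Label Cut} under optimum-preserving reductions. Hence it is W[SAT]-hard for $u$ and NP-hard to approximate within $2^{\log^{1-\varepsilon}n}$. Finally, the problem is W[1]-hard for $m+u$ but in FPT for $p+u$. Together with the known algorithm for $m+p$, this classifies every combination of $m$, $p$, and $u$ as tractable or hard.
\end{abstract}

\section{Introduction}

When not all jobs can meet their due dates, a scheduler has to decide which ones to give up. Minimizing the number of these \emph{tardy} jobs is a classical objective in machine scheduling. With release dates or several machines, arbitrary processing times make the task NP-hard because they can encode packing problems. Equal processing times remove this source of hardness and isolate the difficulty caused by the time windows.

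\paragraph{Problem Setting and Motivation.}
We consider $n$ jobs of equal length $p$ on $m$ identical machines. The problem is denoted by \PU, and by \PW\ if jobs have weights. Whether all jobs can be early is decidable in polynomial time~\cite{Simons}, and the weighted problem is polynomial-time solvable for every fixed $m$~\cite{Baptiste,TenNotes}. Heeger and Molter~\cite{HM} settled a long-standing question by proving that \PU\ is NP-hard and W[2]-hard when parameterized by $m$. They also showed containment in XP for $p$ and in FPT for $m+p$.

For the parameter $m$, this leaves the problem anywhere between W[2] and XP. For $p$, no hardness result was known, and this is the main open question of~\cite{HM}. The same paper asks about the number $u$ of tardy jobs and about approximation. We are not aware of later progress on these questions.

\paragraph{Our Contribution.}
Our main result identifies the exact complexity class for both $m$ and $p$. The class is XALP~\cite{XALP}, whose complete problems include \textsc{List Coloring} parameterized by treewidth.
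\begin{itemize}
\item \PU\ is XALP-complete when parameterized by $m$.
\item \PU\ is XALP-complete when parameterized by $p$.
\end{itemize}
In both cases the problem is therefore XNLP-hard and W[$t$]-hard for all $t$. Next, we consider instances in which few jobs are tardy.
\begin{itemize}
\item \PU\ and directed \textsc{Label Cut} reduce to each other with the optimum preserved. Thus \PU\ is W[SAT]-hard for $u$, and for every $\varepsilon>0$ it is NP-hard to approximate within $2^{\log^{1-\varepsilon}n}$.
\item \PU\ is W[1]-hard when parameterized by $m+u$.
\item \PU\ is in FPT when parameterized by $p+u$.
\end{itemize}
So, unless FPT${}={}$W[1], a combination of $m$, $p$, and $u$ yields fixed-parameter tractability exactly if it contains $p$ and one further parameter. The Exponential Time Hypothesis was recently reported to be false (see~\cite{Fischer}), and none of our results uses it.

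\paragraph{Related Work.}
Our main reduction builds on a mechanism of Heeger and Molter~\cite{HM}: if every machine must start one job in each period of length $p$, then its starting time modulo $p$ can only grow. We add a way to simulate a stack and a second encoding that keeps $p$ small. Forcing equalities by combining monotonicity with a fixed sum is a standard device in parameterized reductions. Our algorithms use the decomposition of Baptiste et al.~\cite{Baptiste,TenNotes}, evaluated by matrix products in the spirit of Valiant's parsing algorithm~\cite{Valiant}. Linear programs and difference constraints for equal-length jobs are due to Brucker and Kravchenko~\cite{BK} and D\"urr and Hurand~\cite{DH}.

XNLP-completeness is known for several scheduling problems with precedence constraints, see~\cite{BM}. The approximability of \textsc{Label Cut} was studied by Zhang et al.~\cite{Zhang}. In contrast to our inapproximability result, \emph{maximizing} the number of early jobs admits a randomized $(12/11+\varepsilon)$-approximation, even for arbitrary processing times~\cite{Cherniavskii}.

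\section{Preliminaries}

\paragraph{Scheduling.}
We write $[k]=\{1,\dots,k\}$, and all intervals consist of integers. Job $j\in[n]$ has an integer release date $r_j\ge0$ and an integer due date $d_j\ge r_j+p$, where $p\ge1$. A schedule gives each job a machine and an integer starting time that is at least its release date. Starting times on the same machine must differ by at least $p$. Job $j$ is \emph{early} if it starts in its \emph{window} $[r_j,d_j-p]$, and \emph{tardy} otherwise. We specify jobs by their windows, and we only describe where early jobs are placed, since the others can be appended at the end. In algorithms we assume $m\le n$.

A set $X$ of jobs is a \emph{rejection set} if some schedule makes all jobs outside $X$ early.

\problem{\PU}{Jobs as above and integers $m$, $p$, $u$.}{Question}{Is there a rejection set of size at most $u$?}

In \PW, job $j$ has a weight $w_j\in\mathbb N$, and $u$ bounds the weight of the rejection set. A family of intervals is \emph{laminar} if any two members are nested or disjoint. The next two lemmas are standard, see~\cite{BK,DH}.

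\begin{lemma}\label{lem:count}
A set $X$ is a rejection set if and only if there is a nondecreasing $Y\colon\mathbb Z\to\mathbb Z$ such that $Y(\tau+p)\le Y(\tau)+m$ for all $\tau$ and, for every interval $(a,b]$, at most $Y(b)-Y(a)$ jobs outside $X$ have their window inside $(a,b]$. If all windows belong to a laminar family, then it suffices to consider the intervals of this family.
\end{lemma}
\begin{proof}
Given a schedule, let $Y(\tau)$ count the early jobs that start at or before $\tau$. Conversely, create $Y(\tau)-Y(\tau-1)$ slots at each time $\tau$. A union of windows splits into disjoint intervals such that each of the windows lies in one of them; in the laminar case, take the maximal windows. So by Hall's theorem, the jobs outside $X$ can be matched to slots in their windows. Any $p$ consecutive times contain at most $m$ slots. Hence assigning the used slots to the machines cyclically, in order of time, gives a schedule.
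\end{proof}

By shifting jobs to the left, we may assume that all early jobs start at times in $\T=\{r_j+\ell p\mid j\in[n],\,0\le\ell\le n\}$~\cite{Baptiste}. Let $t_1<\dots<t_T$ be the elements of $\T$. For $0\le a<b\le T$, let $J_{a,b}$ be the set of jobs whose window meets $\T$ only in $\{t_{a+1},\dots,t_b\}$. For $z\in[0,1]^n$, consider the following system in the variables $y_0,\dots,y_T$.
\begin{align}
y_b-y_a&\le m &&\text{for all } a<b \text{ with } t_b-t_{a+1}<p,\label{eq:cap}\\
y_b-y_a&\ge \textstyle\sum_{j\in J_{a,b}}(1-z_j) &&\text{for all } a<b.\label{eq:hall}
\end{align}
Its constraint graph $H_z$ has the vertices $0,\dots,T$. It has a \emph{forward} arc $a\to b$ of length $m$ for each constraint~\eqref{eq:cap}, and a \emph{backward} arc $b\to a$ of length $-\sum_{j\in J_{a,b}}(1-z_j)$ for each constraint~\eqref{eq:hall}. The system is solvable if and only if $H_z$ has no negative cycle. In that case the distances from vertex $0$ form a solution, which is integral if $z$ is. The proof of Lemma~\ref{lem:count}, with slots only at times in $\T$, gives the following.

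\begin{lemma}\label{lem:graph}
Let $z$ be the indicator vector of a set $X$ of jobs. Then $X$ is a rejection set if and only if $H_z$ has no negative cycle. For every integral solution $y$ of \eqref{eq:cap} and \eqref{eq:hall}, the jobs outside $X$ can be scheduled early at times in $\T$, with at most $y_i-y_{i-1}$ of them starting at $t_i$.
\end{lemma}

\paragraph{Parameterized Complexity.}
For FPT, XP, and the classes $\mathrm{W}[1]\subseteq\mathrm{W}[2]\subseteq\dots\subseteq\mathrm{W[SAT]}\subseteq\mathrm{W[P]}$, see~\cite{DF}. A problem with parameter $k$ is in XALP if, for some computable $f$, a nondeterministic Turing machine with an auxiliary stack decides each input $x$ in time $f(k)|x|^{O(1)}$ and work space $f(k)\log|x|$. The stack does not count towards the space. XALP-hardness is preserved by logarithmic-space reductions that bound the new parameter in terms of the old one. It implies XNLP-hardness and W[$t$]-hardness for all $t$~\cite{XALP}.

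\section{Hardness of \PU\ for $m$ and for $p$}\label{sec:xalp}

This section contains the hardness part of our main result. Containment is shown in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:main}
\PU\ is XALP-complete when parameterized by the number $m$ of machines, and it is XALP-complete when parameterized by the processing time $p$. Both statements also hold if all numbers are encoded in unary.
\end{theorem}

We reduce from the following problem, which is XALP-complete for the parameter $k$~\cite{XALP}.

\problem{Tree-Chained Multicolored Clique}{A binary tree $F$, an integer $k$, and a graph whose vertex set is partitioned into classes $V_{a,i}$, for the nodes $a$ of $F$ and $i\in[k]$.}{Question}{Can we select one vertex per class such that the vertices selected from distinct classes $V_{a,i}$ and $V_{b,i'}$ are adjacent whenever $a=b$ or $ab$ is an edge of $F$?}

The idea is to view a schedule as the run of a device with a few counters that can only grow. A counter can be stored as the starting time modulo $p$ of a single machine, which needs few machines. It can also be stored as the number of machines that start late in the period, which needs only a small $p$. Reading a counter consumes jobs with long windows, which we call tokens. Disjoint groups of tokens enforce linear inequalities, and nested groups act as a stack.

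We first express the clique problem as a program with three registers and a stack. We then simulate the program by counters and tokens, and finally turn these into jobs.

\subsection{Programs}

Fix positive integers $g$ and $M$. A \emph{vector} is a variable that ranges over all $x\in\mathbb N^g$ with $x_1+\dots+x_g=M$. A \emph{program} is a sequence of instructions of the following kinds, with all numbers in unary.
\begin{itemize}
\item $\mathrm{open}(x)$ and $\mathrm{close}(x)$. Each vector is opened once and later closed once, and it is \emph{live} in between. Each vector belongs to one of three \emph{registers}, and two vectors of the same register are never live together.
\item A \emph{test}, which is a linear inequality with integer coefficients in the coordinates of live vectors.
\item $\mathrm{push}(x)$ and $\mathrm{pop}(x)$ for a live vector $x$. Pushes and pops are matched like parentheses.
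\end{itemize}
The program is \emph{satisfiable} if the vectors can be given values such that all tests hold and $x=y$ for every matched pair $\mathrm{push}(x)$, $\mathrm{pop}(y)$.

\begin{lemma}\label{lem:program}
Given an instance of \textsc{Tree-Chained Multicolored Clique}, one can compute in logarithmic space a program with $g=k+1$ that is satisfiable if and only if the instance is a yes-instance.
\end{lemma}
\begin{proof}
Number the vertices of each class starting from $0$. Let $N\ge2$ bound the class sizes, and set $M=kN$. The last coordinate of a vector only serves to complete the sum $M$.

Let $\xi,\eta$ be live coordinates with values in $[0,N-1]$, and let $\alpha,\beta\in[0,N-1]$. To \emph{forbid} $(\xi,\eta)=(\alpha,\beta)$, put $c=\alpha+N\beta$, open a new vector $z$ in register $2$, test
\[
c-N^2+1\ \le\ \xi+N\eta-N^2z_1\ \le\ c-1,
\]
and close $z$. If $\xi+N\eta<c$, then $z_1=0$ passes both tests. If $\xi+N\eta>c$, then $z_1=1$ does. If $\xi+N\eta=c$, then no integer does.

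Let $a_1,a_2,\dots$ be the closed walk of a depth-first traversal of $F$. Step $t$ of the walk has a vector $x^t$ in register $t\bmod2$ and contributes the following instructions.
\begin{enumerate}
\item Open $x^t$ and test $x^t_i\le|V_{a_t,i}|-1$ for all $i\in[k]$.
\item If $a_t$ occurs earlier in the walk, pop $x^t$. Then, if $a_t$ occurs later in the walk, push $x^t$.
\item Forbid $(x^t_i,x^t_{i'})=(\alpha,\beta)$ for all $i\ne i'$ and all nonadjacent $\alpha\in V_{a_t,i}$, $\beta\in V_{a_t,i'}$.
\item If $t>1$, forbid $(x^{t-1}_i,x^t_{i'})=(\alpha,\beta)$ for all $i,i'\in[k]$ and all nonadjacent $\alpha\in V_{a_{t-1},i}$, $\beta\in V_{a_t,i'}$. Then close $x^{t-1}$.
\end{enumerate}
At the end, close the last vector.

Between two consecutive visits of a node, the walk tours the whole subtree of one child. So the push at the first of these visits is matched with the pop at the second, and the stack conditions say exactly that all visits of a node select the same vertices. The walk traverses every edge of $F$, so the tests say exactly that this selection is a solution. The walk and the instructions can be generated in logarithmic space.
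\end{proof}

\subsection{Counters and Tokens}

Our second intermediate problem is the following. Its numbers are again given in unary.

\problem{Token Supply}{Positive integers $K$ and $B$, a sequence of \emph{reads} $1,\dots,L$, each with a \emph{counter} $c_\ell\in[K]$ and a sign, and a list of \emph{tokens}, each a subinterval of $[L]$.}{Question}{Are there values $v_1,\dots,v_L\in[0,B]$, nondecreasing along the reads of each counter, such that all demands can be met? A positive read $\ell$ demands $v_\ell$ tokens and a negative read $\ell$ demands $B-v_\ell$ tokens. These tokens must contain $\ell$, and no token may be used twice.}

Given a program, we introduce one counter for each coordinate of each register, so $K=3g$. We write $X_1,\dots,X_g$ for the counters of the register of a vector $x$, and likewise $Y_1,\dots,Y_g$ for $y$. Let $\nu$ be the number of vectors and $B=\nu M$. If $x$ is the $i$-th vector to be opened, let $o_x=(i-1)M$. The intention is that $X_i$ holds $o_x+x_i$ while $x$ is live. We write $+C$ and $-C$ for a positive and a negative read of a counter $C$.

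To \emph{check} an inequality $\sum_C\alpha_CC\le\beta$, we append, for each counter $C$, exactly $|\alpha_C|$ reads of $C$ with the sign of $\alpha_C$. We create $\beta+B\sum_{\alpha_C<0}|\alpha_C|$ tokens whose interval consists of exactly these reads. The tokens suffice for the reads if and only if the signed sum of the values read is at most $\beta$. If the number of tokens would be negative, then no values in $[0,B]$ satisfy the inequality, and we output a fixed no-instance.

We translate the instructions in order.
\begin{itemize}
\item For $\mathrm{open}(x)$, check $\sum_iX_i\ge go_x+M$, and then check $X_i\ge o_x$ for each $i$.
\item For $\mathrm{close}(x)$, check $\sum_iX_i\le go_x+M$.
\item For a test, check the inequality obtained by replacing each coordinate $x_i$ by $X_i-o_x$.
\item For $\mathrm{push}(x)$, append $-X_1,+X_1,\dots,-X_g,+X_g$. For $\mathrm{pop}(y)$, append $-Y_g,+Y_g,\dots,-Y_1,+Y_1$.
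\end{itemize}
Consider a matched pair $\mathrm{push}(x)$, $\mathrm{pop}(y)$ and an index $i\in[g]$. The four reads $-X_i,+X_i,-Y_i,+Y_i$, at positions $\ell_1<\ell_2<\ell_3<\ell_4$, form a \emph{link}. We give the link $B+o_y-o_x$ \emph{outer} tokens $[\ell_1,\ell_4]$ and $B-o_y+o_x$ \emph{inner} tokens $[\ell_2,\ell_3]$. Checks and links are called \emph{gadgets}.

\begin{lemma}\label{lem:token}
The program is satisfiable if and only if the constructed instance of \textsc{Token Supply} is a yes-instance.
\end{lemma}
\begin{proof}
Given satisfying values, let every read of $X_i$ made for $x$ have the value $o_x+x_i\in[o_x,o_x+M]$. These values lie in $[0,B]$, and they are nondecreasing along each counter. All checked inequalities hold, so each check can be served by its own tokens. In a link we have $x_i=y_i$. Hence $\ell_1$ and $\ell_4$ together demand exactly the number of outer tokens, and $\ell_2$ and $\ell_3$ together demand exactly the number of inner tokens.

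Conversely, consider a solution of the \textsc{Token Supply} instance. We claim that every gadget uses only its own tokens. If a read of one gadget lies in a token of another gadget, then the latter is a link that encloses the former between its reads $\ell_2$ and $\ell_3$. We use induction on the number of enclosing links. By induction, each enclosing link uses only its own $2B$ tokens. Its total demand is
\[
2B+(v_{\ell_2}-v_{\ell_1})+(v_{\ell_4}-v_{\ell_3})\ \ge\ 2B,
\]
so it uses all of them. This proves the claim. In particular, every check is satisfied by the values that it reads.

Fix a vector $x$. The values of $X_1,\dots,X_g$ sum to at least $go_x+M$ in the first check of $\mathrm{open}(x)$, and to at most $go_x+M$ in the check of $\mathrm{close}(x)$. Counters never decrease. So each $X_i$ has the same value in all reads from the first of these checks to the second, and we define $x_i$ as this value minus $o_x$. Then $\sum_ix_i=M$, and the other checks of $\mathrm{open}(x)$ give $x_i\ge0$. All tests hold.

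Finally, the reads $\ell_1$ and $\ell_4$ of a link lie in none of its inner tokens. Hence
\[
\bigl(B-(o_x+x_i)\bigr)+(o_y+y_i)\ \le\ B+o_y-o_x,
\]
that is, $y_i\le x_i$. This holds for all $i$, and both vectors have sum $M$. Thus $x=y$.
\end{proof}

\subsection{The Scheduling Instance}

Take an instance of \textsc{Token Supply} and positive integers $h,\Delta$ with $h\Delta=B$. Set
\[
m=Kh,\qquad p=K\Delta+1,\qquad \Lambda=L\Delta+2 .
\]
For $\lambda\in[0,\Lambda-1]$, \emph{layer} $\lambda$ is the interval $[\lambda p,\lambda p+p-1]$. The \emph{offset} of a time is its residue modulo $p$. Read $\ell$ owns the layers $(\ell-1)\Delta+1,\dots,\ell\Delta$. We create the following jobs.
\begin{itemize}
\item For each $c\in[K]$, there are $h$ jobs whose window is the single offset $(c-1)\Delta$ of the first layer, and $h$ jobs whose window is the single offset $c\Delta$ of the last layer.
\item Consider the $i$-th layer of a read with counter $c$. Call its offsets below $(c-1)\Delta+i$ \emph{low} and the others \emph{high}. The window of a \emph{low job} consists of the low offsets of this layer, and that of a \emph{high job} of the high offsets. For a positive read, the layer gets $ch$ low jobs and $(K-c)h$ high jobs. For a negative read, it gets $(c-1)h$ low jobs and $(K-c+1)h$ high jobs.
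\item For each token, there is a \emph{token job}. Its window is the union of the layers of all reads in the token.
\end{itemize}
We ask for a schedule with at least $m\Lambda$ early jobs.

\begin{observation}\label{obs:size}
The instance is computable in logarithmic space, and all its numbers are polynomially bounded. For $(h,\Delta)=(1,B)$ it has $m=K$, and for $(h,\Delta)=(B,1)$ it has $p=K+1$.
\end{observation}

Both directions of the correctness proof use the same count. Suppose that the $m$ starts in a layer form $K$ groups of size $h$, where the offsets of group $c$ lie in $[(c-1)\Delta,c\Delta]$. The \emph{position} of a start in group $c$ is its offset minus $(c-1)\Delta$. In the $i$-th layer of a read with counter $c$, let $n_i$ be the number of starts in group $c$ with position at least $i$. The groups before $c$ are low and the groups after $c$ are high. So the layer has
\begin{equation}\label{eq:split}
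(c-1)h+(h-n_i)\ \text{ low starts}\qquad\text{and}\qquad(K-c)h+n_i\ \text{ high starts.}
\end{equation}
For a positive read, the low and high jobs can therefore fill all but $n_i$ of the starts, and no more. For a negative read, they can fill all but $h-n_i$ of the starts, and no more.

\begin{lemma}\label{lem:forward}
If the \textsc{Token Supply} instance is a yes-instance, then there is a schedule with $m\Lambda$ early jobs.
\end{lemma}
\begin{proof}
In the layers of read $\ell$, let the \emph{current value} of a counter be the value of its last read among $1,\dots,\ell$, or $0$ if there is none. Let it be $0$ in the first layer and $B$ in the last layer. Split the machines into $K$ groups of size $h$. In a layer where counter $c$ has current value $v$, the $q$-th machine of group $c$ starts a job at position $\min\{\Delta,\max\{0,v-(q-1)\Delta\}\}$. These positions sum to $v$. They never decrease from one layer to the next, so starts on the same machine are at least $p$ apart.

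The first and last layers are filled by their own jobs. During read $\ell$, all positions are constant, so $\sum_in_i=v_\ell$. By~\eqref{eq:split}, low and high jobs fill all starts of these layers except for $v_\ell$ of them if the read is positive, and except for $B-v_\ell$ if it is negative. We fill the remaining starts with the jobs of the tokens given to read $\ell$.
\end{proof}

\begin{lemma}\label{lem:backward}
If there is a schedule with at least $m\Lambda$ early jobs, then the \textsc{Token Supply} instance is a yes-instance.
\end{lemma}
\begin{proof}
All windows lie in the $\Lambda$ layers, and a machine starts at most one job per layer. Hence every machine starts exactly one early job in every layer, and its offsets are nondecreasing. Sort the $m$ starts of each layer by offset. For every rank $q$, the $q$-th smallest offset is again nondecreasing from layer to layer.

Let group $c$ consist of the ranks $(c-1)h+1,\dots,ch$. In each of the first and last layers only $m$ jobs are available, so all of them are used. Thus the ranks of group $c$ begin at offset $(c-1)\Delta$ and end at offset $c\Delta$. They stay between these values, so~\eqref{eq:split} applies.

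For a read $\ell$, define $v_\ell=\sum_{i=1}^\Delta n_i\in[0,B]$. A rank of group $c_\ell$ that has positions $a_1\le\dots\le a_\Delta$ during the read contributes $|\{i\mid a_i\ge i\}|$ to $v_\ell$. This number lies between $a_1$ and $a_\Delta$. So $v_\ell$ lies between the sums of the positions of group $c_\ell$ in the first and in the last layer of the read. It follows that the values are nondecreasing along each counter.

By~\eqref{eq:split}, at least $v_\ell$ token jobs start in the layers of a positive read $\ell$, and at least $B-v_\ell$ start in those of a negative read $\ell$. Their tokens contain $\ell$, and each job starts only once. Hence all demands can be met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:program}, \ref{lem:token}, \ref{lem:forward}, and~\ref{lem:backward} give a correct reduction with $K=3k+3$. Each step only counts with polynomially bounded numbers and runs in logarithmic space. By Observation~\ref{obs:size}, we can choose between $m=3k+3$ and $p=3k+4$. Containment in XALP follows from Theorem~\ref{thm:member} below.
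\end{proof}

\section{Hardness of \PU\ with Few Tardy Jobs}\label{sec:tardy}

The instances of Section~\ref{sec:xalp} have many tardy jobs. We now show that the problem stays hard when only few jobs are tardy. The key is a connection to the following problem.

\problem{Label Cut}{A directed multigraph $(V,A)$, distinct vertices $s$ and $t$, and a label from a set $\Gamma$ on each arc.}{Task}{Find a smallest \emph{cut}, that is, a set $C\subseteq\Gamma$ such that every $s$-$t$ path has an arc with a label in $C$.}

\begin{theorem}\label{thm:cut}
\textsc{Label Cut} and the minimization version of \PU\ reduce to each other in polynomial time with the optimum preserved. In both directions, any solution of the new instance yields in polynomial time a solution of the original instance of no greater size.
\end{theorem}

\begin{theorem}\label{thm:mu}
\PU\ is W[1]-hard when parameterized by $m+u$.
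\end{theorem}

Both hardness proofs use nested windows, so that rejecting one job relaxes many constraints at once.

\subsection{Brackets}

Call the residues $0,\dots,p-1$ modulo $p$ \emph{tracks}. A \emph{bracket from track $x$ to track $y$} is an interval $(a,b]$ with $b\equiv x$ and $a\equiv y$. We will prescribe the tracks for a list of \emph{outer} brackets and for several further lists, called \emph{chains}, of \emph{inner} brackets. Their endpoints are ordered as follows.
\begin{enumerate}
\item First come the left endpoints of the outer brackets.
\item Then, chain by chain, come the left endpoints of the chain followed by its right endpoints in reverse order.
\item Last come the right endpoints of the outer brackets in reverse order.
\end{enumerate}
The $i$-th endpoint is placed at time $2ip$ plus its track, so consecutive endpoints are more than $p$ apart. The brackets form a laminar family. Two brackets are nested unless they are inner brackets of different chains.

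Each bracket $I$ will have a \emph{demand} $D(I)$. We create $D(I)-\sum_{I'}D(I')$ jobs with window $I$, where $I'$ ranges over the maximal brackets properly inside $I$. This number will always be nonnegative, and positive for the innermost bracket of a chain. Exactly $D(I)$ jobs then have their window inside $I$.

For a set $X$ of jobs, let $q_I$ count the jobs of $X$ with window inside $I$. By Lemma~\ref{lem:count}, $X$ is a rejection set if and only if some nondecreasing $Y\colon\mathbb Z\to\mathbb Z$ satisfies
\begin{equation}\label{eq:bracket}
Y(\tau+p)\le Y(\tau)+m\ \text{ for all }\tau,\qquad Y(b)-Y(a)\ge D(I)-q_I\ \text{ for all brackets } I=(a,b].
\end{equation}

\subsection{Equivalence with \textsc{Label Cut}}

Take an instance of \textsc{Label Cut}. We may assume that $A\neq\emptyset$ and that every label occurs. Let $R=|V||\Gamma|$. There is one track for each vertex, and there are $R$ tracks $e_1,\dots,e_R$ for each arc $e$. We write $e_0$ for the track of the tail of $e$. Thus $p=|V|+R|A|$, and we set $m=Rp$.
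\begin{itemize}
\item Each label has a chain. For each arc $e$ with this label and each $i\in[R]$, the chain has a bracket from $e_{i-1}$ to $e_i$.
\item For each arc $e$, there is an outer bracket from $e_R$ to the head of $e$.
\item There is one more outer bracket $I^*$, from $t$ to $s$, and it is the outermost one.
\end{itemize}
Set $D(I^*)=R|I^*|+R$, and $D(I)=R|I|$ for all other brackets. Writing $\pi(\tau)=Y(\tau)-R\tau$, condition~\eqref{eq:bracket} becomes
\begin{equation}\label{eq:pi}
\pi(\tau+p)\le\pi(\tau),\qquad
\pi(a)\le\pi(b)+q_I-\begin{cases}R&\text{if }I=I^*,\\0&\text{otherwise,}\end{cases}
\quad\text{for all brackets } I=(a,b].
\end{equation}

\begin{lemma}\label{lem:cutforward}
Every cut $C$ yields a rejection set of size $|C|$.
\end{lemma}
\begin{proof}
For each label in $C$, reject one job of the innermost bracket of its chain. Then $q_I=1$ for all brackets $I$ of these chains.

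We let $\pi(\tau)$ depend only on the track of $\tau$. For a vertex $v$, set $\pi(v)=0$ if $v$ is reachable from $s$ without labels of $C$, and $\pi(v)=R$ otherwise. For an arc $e$, set $\pi(e_i)=\min\{R,\pi(e_0)+i\}$ if its label is in $C$, and $\pi(e_i)=\pi(e_0)$ otherwise. Since $0\le\pi\le R$, the function $Y$ is nondecreasing.

The inner brackets satisfy~\eqref{eq:pi} by definition. For the outer bracket of an arc $e$, either $\pi(e_R)=R$, or the tail of $e$ is reachable and its label is not in $C$. In the second case the head of $e$ has value $0$, so~\eqref{eq:pi} holds in both cases. Finally, $\pi(s)=0$ and $\pi(t)=R$, so~\eqref{eq:pi} holds for $I^*$.
\end{proof}

\begin{lemma}\label{lem:cutbackward}
Every rejection set $X$ yields, in polynomial time, a cut of size at most $|X|$.
\end{lemma}
\begin{proof}
If $|X|\ge|\Gamma|$, take $\Gamma$. Otherwise, let $C$ be the set of labels whose chain contains the window of a job in $X$. Then $|C|\le|X|$. Suppose that some simple $s$-$t$ path avoids the labels in $C$. For each arc $e$ of this path in turn, list its inner brackets from $e_0$ to $e_1$, \dots, from $e_{R-1}$ to $e_R$, and then its outer bracket. End the list with $I^*$.

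Let $(a,b]$ and $(a',b']$ be cyclically consecutive in this list. They are nested, so $a<b'$, and by construction $a\equiv b'\pmod p$. Hence $\pi(b')\le\pi(a)$ for any $\pi$ that satisfies~\eqref{eq:pi}. Summing these inequalities and the bracket inequalities of~\eqref{eq:pi} around the list gives $R\le\sum_Iq_I$. The inner brackets in the list have $q_I=0$, and the list has at most $|V|$ outer brackets. So $R\le|V||X|<|V||\Gamma|=R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Lemmas~\ref{lem:cutforward} and~\ref{lem:cutbackward} give the reduction from \textsc{Label Cut}.

For the converse, start from the constraint graph of a scheduling instance. Replace each backward arc $b\to a$ by a path. The path consists of an unlabeled arc of length $0$ followed by two parallel arcs for each $j\in J_{a,b}$: one of length $-1$ with label $j$, and an unlabeled one of length $0$. Forward arcs are unlabeled. Call the result $H'$. By Lemma~\ref{lem:graph}, $X$ is a rejection set if and only if deleting the arcs with labels in $X$ destroys all negative cycles of $H'$.

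Let $Q=m|V(H')|$, which bounds the absolute length of every simple path or cycle. Build a digraph on $s$, $t$, and all triples $(v_0,v,\lambda)$ with $v_0,v\in V(H')$ and $|\lambda|\le Q$. An arc $v\to v'$ of length $\delta$ gives all possible arcs $(v_0,v,\lambda)\to(v_0,v',\lambda+\delta)$, which inherit its label. Add unlabeled arcs $s\to(v_0,v_0,0)$ and, for $\lambda<0$, unlabeled arcs $(v_0,v_0,\lambda)\to t$. Every $s$-$t$ path projects to a negative closed walk of $H'$, and every simple negative cycle lifts to an $s$-$t$ path. So the sets of job labels that are cuts are exactly the rejection sets.

Finally, replace each unlabeled arc by $n+1$ parallel arcs with the new labels $*_0,\dots,*_n$. A cut of size at most $n$ misses one of these labels, so its job labels form a rejection set. A larger cut is mapped to the set of all jobs.
\end{proof}

\begin{corollary}
\PU\ parameterized by $u$ is W[SAT]-hard and contained in W[P]. For every $\varepsilon>0$, it is NP-hard to approximate the minimum number of tardy jobs within a factor of $2^{\log^{1-\varepsilon}n}$.
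\end{corollary}
\begin{proof}
Consider the problem of satisfying a monotone Boolean formula with as few true variables as possible. It is W[SAT]-hard when parameterized by this number~\cite{ADF}. For formulas of size $N$ and every $\varepsilon>0$, it is NP-hard to approximate within $2^{\log^{1-\varepsilon}N}$~\cite{DS}.

Turn each occurrence of a variable into an arc with that label, each conjunction into a parallel composition, and each disjunction into a series composition. The cuts are then exactly the satisfying sets of variables. Now apply Theorem~\ref{thm:cut}; the polynomial increase in size is absorbed by changing $\varepsilon$. For containment in W[P], guess at most $u$ jobs and apply Lemma~\ref{lem:graph}.
\end{proof}

\subsection{Few Machines and Few Tardy Jobs}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
We reduce from \textsc{Clique} with solution size $k\ge2$, which is W[1]-hard~\cite{DF}. Let $(V,E)$ be a graph with at least two edges and no isolated vertices. Set $p=|E|$, $m=\binom k2$, and $u=k$, and identify the edges with the tracks.
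\begin{itemize}
\item Each vertex $v$ has a chain. For each edge $e$ incident with $v$, the chain has a bracket $I$ from $e-1\bmod p$ to $e$, with $D(I)=m(|I|+1)/p$.
\item For each edge $e$, there is an outer bracket $I$ from $e$ to $e$, with $D(I)=m|I|/p+k$.
\end{itemize}
Apart from the term $k$, every demand equals $m\lceil|I|/p\rceil$. Consecutive endpoints are more than $p$ apart, so all numbers of jobs are positive.

Suppose that $C$ is a clique of size $k$. For each $v\in C$, reject one job of the innermost bracket of its chain. Let $Y(\tau)-Y(\tau-1)$ be $1$ if the track of $\tau$ is an edge inside $C$, and $0$ otherwise. Then $Y(\tau+p)=Y(\tau)+m$. An outer bracket has $Y(b)-Y(a)=D(I)-k$ and $q_I=k$. The inner bracket of $v$ and $e$ has $Y(b)-Y(a)=D(I)$ unless $e$ lies inside $C$. In that case $Y(b)-Y(a)=D(I)-1$ and $q_I=1$. So~\eqref{eq:bracket} holds.

Conversely, let $X$ with $|X|\le k$ and $Y$ satisfy~\eqref{eq:bracket}. The outer bracket $I=(a,b]$ of $e$ has $Y(b)-Y(a)\ge m|I|/p$. This forces $Y(\tau+p)=Y(\tau)+m$ for all $\tau\in[a,b-p]$ on track $e$. Hence, inside the innermost outer bracket, $Y(\tau)-Y(\tau-1)$ depends only on the track $e$ of $\tau$. Call this value $x_e$. Then $\sum_ex_e=m$.

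Let $q_v$ count the jobs of $X$ whose window belongs to the chain of $v$, and let $q=\sum_vq_v\le k$. The inner bracket of $v$ and $e$ has $Y(b)-Y(a)=D(I)-x_e$, so $x_e\le q_v$. Thus $x_{vw}\le\min\{q_v,q_w\}\le q_vq_w$ for every edge $vw$, and
\[
\binom k2=\sum_{e\in E}x_e\le\sum_{vw\in E}q_vq_w\le\frac{q^2-\sum_vq_v^2}{2}\le\binom q2\le\binom k2 .
\]
Equality holds throughout. So $q=k$, every $q_v$ is $0$ or $1$, and the $k$ vertices with $q_v=1$ are pairwise adjacent.
\end{proof}

\section{Algorithms for \PU\ and \PW}\label{sec:alg}

We now prove the containment in XALP that completes Theorem~\ref{thm:main}, and we treat the remaining parameter $p+u$. Let $\omega$ be the exponent of matrix multiplication.

\begin{theorem}\label{thm:member}
\PW\ with unary weights is in XALP when parameterized by $\min\{m,p\}$. For every $\varepsilon>0$, it can be solved in time $\binom{m+\min\{p,n\}}{m}^{\omega+\varepsilon}$ times a polynomial in the input size.
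\end{theorem}

For fixed $m$ and polynomially bounded weights, this is $n^{\omega m+O(1)}$. The bound given in~\cite{HM}, for arbitrary weights, is $O(n^{6m+1})$.

\begin{theorem}\label{thm:pu}
\PU\ can be solved in time $(pu+2)^{O(p)}$ times a polynomial in the input size. In particular, it is in FPT when parameterized by $p+u$.
\end{theorem}

We restate the decomposition of Baptiste et al.~\cite{Baptiste,TenNotes} as a nondeterministic procedure. Number the jobs so that $d_1\le\dots\le d_n$. A call $\List(j,\alpha,\beta)$ either returns at once or performs the following steps.
\begin{enumerate}
\item Guess a job $j'<j$ with $\alpha<r_{j'}\le\beta$, and a time $s\in\T$ in its window.
\item Call $\List(j',\alpha,\min\{s,\beta\})$, output $(j',s)$, and call $\List(j',s,\beta)$.
\end{enumerate}
A \emph{run} is an execution of $\List(n+1,-\infty,\infty)$.

\begin{lemma}\label{lem:list}
No run outputs a job twice. For every schedule whose early jobs start at times $s_1\le\dots\le s_q$ in $\T$, some run outputs exactly these jobs, in some order, with the sequence of times $s_1,\dots,s_q$.
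\end{lemma}
\begin{proof}
By induction, $\List(j,\alpha,\beta)$ only outputs jobs smaller than $j$ with release date in $(\alpha,\beta]$. The two recursive calls have disjoint ranges of release dates, and neither can output $j'$. This gives the first claim.

For the second claim, let $j_a$ be the job that starts at $s_a$. If $a<b$, $j_a>j_b$, and $r_{j_b}\le s_a$, then swap the two jobs. Both stay early because $d_{j_b}\le d_{j_a}$. Each swap makes the sequence of jobs lexicographically smaller. So eventually $a<b$ and $j_a>j_b$ imply $r_{j_b}>s_a$.

Now $\List(j,\alpha,\beta)$ can output any contiguous part of the sequence whose jobs are smaller than $j$ and released in $(\alpha,\beta]$. Indeed, guess the largest job $j_a$ of this part and the time $s_a$. The jobs before it are released no later than $s_a$, and the jobs after it are released later than $s_a$. So induction applies to both recursive calls.
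\end{proof}

It remains to ensure that the times of a run fit on $m$ machines. This is done by a \emph{monitor}, a nondeterministic finite automaton over the alphabet $\T$ that reads the times in the order of output.

\begin{lemma}\label{lem:monitor}
Suppose that the weights are unary and a monitor with $P$ states is given. For every $\varepsilon>0$, the maximum total job weight of a run accepted by the monitor can be computed in time $P^{\omega+\varepsilon}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
Let $E_s$ be the Boolean transition matrix of the letter $s$. Let $A[j,\alpha,\beta,W]$ be the Boolean matrix that records between which pairs of states the monitor can move on an output of $\List(j,\alpha,\beta)$ of total weight $W$. It is the disjunction of the identity matrix, if $W=0$, and of the products
\[
A[j',\alpha,\min\{s,\beta\},W_1]\cdot E_s\cdot A[j',s,\beta,W_2]
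\]
over all allowed guesses $(j',s)$ and all $W_1+w_{j'}+W_2=W$. Since $\alpha,\beta\in\T\cup\{\pm\infty\}$, computing all matrices in order of increasing $j$ takes polynomially many products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Use the monitor that remembers the last time $s$ it has read and the multiset of all times read in $(s-p,s]$. It rejects if the times decrease or the multiset gets more than $m$ elements. By Lemma~\ref{lem:list}, the maximum weight of an accepted run is the maximum weight of early jobs in a schedule.

Each time in $\T$ is congruent to a release date modulo $p$. So $(s-p,s]$ contains at most $\min\{p,n\}$ times of $\T$, and the monitor has at most $1+T\binom{m+\min\{p,n\}}{m}$ states. Lemma~\ref{lem:monitor} gives the running time.

For containment in XALP, execute a run and keep the pending calls on the stack. The work tape holds the state of the monitor and the total weight output so far. A time $r_j+\ell p$ is stored as the pair $(j,\ell)$, and such times can be compared with each other and with due dates in logarithmic space. A state consists of at most $\min\{m,p\}$ times with multiplicities, so it takes $O(\min\{m,p\}\log n)$ bits. By Lemma~\ref{lem:list}, a run makes at most $2n+1$ calls, so the time is polynomial.
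\end{proof}

For Theorem~\ref{thm:pu}, we show that a fractional solution nearly determines how many jobs may start up to each point in time.

\begin{lemma}\label{lem:prox}
Let $z,z^*\in[0,1]^n$ both have coordinate sum at most $u$, and suppose that $H_z$ and $H_{z^*}$ have no negative cycles. Then the distances $y$ and $y^*$ from vertex $0$ in these graphs satisfy $|y_i-y_i^*|\le pu$ for all $i$.
\end{lemma}
\begin{proof}
Fix a simple path that starts at $0$, and a job $j$ with $r_j=t_i$. A forward arc $a\to b$ with $a<i\le b$ has $t_i-t_{a+1}<p$, which leaves at most $p$ choices for $a$. So the path crosses from $\{0,\dots,i-1\}$ to $\{i,\dots,T\}$ at most $p$ times, and hence it crosses back at most $p$ times. Every backward arc $b\to a$ with $j\in J_{a,b}$ is such a crossing. Thus $z_j$ occurs in the length of the path with a coefficient between $0$ and $p$.

Consequently, the lengths of the path in $H_z$ and in $H_{z^*}$ both exceed its length for the zero vector by an amount in $[0,pu]$. They differ by at most $pu$. Distances are attained by simple paths, so the claim follows.
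\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pu}]
By linear programming, find $z^*\in[0,1]^n$ with $\sum_jz_j^*\le u$ for which \eqref{eq:cap} and \eqref{eq:hall} have a real solution. If there is none, answer no. Otherwise, compute the distances $y^*$ from vertex $0$ in $H_{z^*}$.

Use the monitor that successively guesses integers $0=y_0\le y_1\le\dots\le y_T$ with $|y_i-y_i^*|\le pu$ and verifies~\eqref{eq:cap}. After guessing $y_i$, it may read at most $y_i-y_{i-1}$ copies of $t_i$. Constraint~\eqref{eq:cap} only relates indices that differ by at most $p$. So it suffices to remember $i$, the last $p+1$ guesses, and the number of copies read. This gives $O(Tm(2pu+1)^{p+1})$ states. Moves that read no letter are removed by a transitive closure.

By~\eqref{eq:cap}, the times of every accepted run fit on $m$ machines. Conversely, let $z$ be the indicator vector of a rejection set of size at most $u$. By Lemma~\ref{lem:prox}, the distances from $0$ in $H_z$ are a valid sequence of guesses. By Lemmas~\ref{lem:graph} and~\ref{lem:list}, there is then an accepted run with at least $n-u$ jobs. Lemma~\ref{lem:monitor} with unit weights finishes the proof.
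\end{proof}

\section{Conclusion and Future Work}

We showed that \PU\ is XALP-complete for each of the parameters $m$ and $p$, and we classified all combinations of $m$, $p$, and $u$ as tractable or hard. Heeger and Molter~\cite{HM} also ask about the number of \emph{early} jobs. For \PU, this case follows from known results. Placing the timelines of the machines one after another turns the problem into \textsc{Job Interval Selection}, with one interval for each job, machine, and admissible time in $\T$. That problem is in FPT when parameterized by the solution size~\cite{BMNW}.

The following questions remain open.
\begin{itemize}
\item For the parameters $u$ and $m+u$, we do not prove completeness for a standard class. By Theorem~\ref{thm:cut}, the question for $u$ is the same as for directed \textsc{Label Cut}. Is it complete for W[SAT] or for W[P]?
\item Our hardness results carry over to \PW, but our proof of containment in XALP needs unary weights. Does containment also hold for binary weights?
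\item Can the exponent $\omega\min\{m,p\}+O(1)$ that follows from Theorem~\ref{thm:member} be improved by a constant factor?
\end{itemize}

\end{document}
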